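\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\mtimes}{\mathbin{\bar{\times}}}

\begin{document}
\title[A short proof of the Ext-multiplicity theorem]{A Short Proof of the Ext-Multiplicity Theorem for Standard Representations of $(\GL_{n+1},\GL_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field, and let $\pi_1$ and $\pi_2$ be standard representations of $\GL_{n+1}(F)$ and $\GL_n(F)$. A theorem of K.~Y.~Chan says that $\Ext^*_{\GL_n(F)}(\pi_1,\pi_2^\vee)$ is one-dimensional and concentrated in degree zero. We give a short proof from the classical results of Bernstein and Zelevinsky. We cut off the two representations at real levels $x$ and $y$, and show that the Ext groups are constant on the strip $|x-y|<\frac12$. At one end of the strip they are the groups in the theorem, and at the other end they are a space of Whittaker functionals.
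\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of any characteristic, and let $G_n=\GL_n(F)$. The branching problem for $G_n\subset G_{n+1}$ asks for the spaces $\Hom_{G_n}(\pi_1,\pi_2)$ and, following Prasad \cite{Pr18}, for the higher Ext groups. For irreducible $\pi_1$ and $\pi_2$, the Hom space has dimension at most one (\cite{AGRS10} in characteristic zero). If both are also generic, then it is non-zero \cite{JPSS83}, and the higher Ext groups vanish, as conjectured by Prasad and proved by Chan--Savin \cite{CS21}. All three statements follow from the main theorem of Chan's paper \cite{Ch21}, of which we give a simpler proof.

\begin{theorem}[Chan]\label{thm main}
For all standard representations $\pi_1$ of $G_{n+1}$ and $\pi_2$ of $G_n$,
\[
\Ext^i_{G_n}(\pi_1,\pi_2^\vee)\cong
\begin{cases}\mathbb C & \text{if } i=0,\\ 0 & \text{if } i\geq 1.\end{cases}
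\]
\end{theorem}

As Chan observed, this gives the multiplicity one theorem in every characteristic.

\begin{corollary}\label{cor mult one}
If $\pi_1$ and $\pi_2$ are irreducible smooth representations of $G_{n+1}$ and $G_n$, then $\Hom_{G_n}(\pi_1,\pi_2)$ has dimension zero or one.
\end{corollary}

The proof in \cite{Ch21} is an induction, in which an extreme segment is exchanged for a cuspidal representation in general position. It draws on three results of \cite{Ch20}: a filtration of an induced representation whose layers involve Fourier--Jacobi and Rankin--Selberg models, a reduction of those models to the corank one problem, and a dual restriction theorem, which interchanges $\pi_1$ and $\pi_2$ by passing to $(G_{n+2},G_{n+1})$. It also uses second adjointness and, in the base case, the projectivity of the Gelfand--Graev representation \cite{CS19}. Related schemes of substitution and switching appear in the work of M\oe glin--Waldspurger on orthogonal groups \cite{MW12} and of Wu--Zhang on generic representations over Archimedean fields \cite{WZ25}.

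The proof below uses none of these results, and the rank never changes. We work with one Ext pairing on representations of the mirabolic subgroup of $G_{n+1}$, which is symmetric for formal reasons. We prove one statement about it (Proposition \ref{prop replace}): a leading factor whose segments are high enough contributes only through its Gelfand--Graev submodule. Next, for a standard representation $\pi$, we let $\pi[x]$ be obtained by replacing all the segments that reach above $x$ by copies of the character $|\cdot|^x$ of $G_1$. With $\theta$ the Gelfand--Kazhdan involution and $\pi'=\theta(\pi_2)$, put
\[
E(x,y)=\Ext^*_{G_n}\bigl(\pi_1[x],\theta(\pi'[y])^\vee\bigr).
\]
The proposition shows that $E(x,y)$ does not depend on $x$ as long as $x>y-\frac12$, and does not depend on $y$ as long as $y>x-\frac12$. So we can move from $x=y\gg0$, where $E(x,y)$ is the space in the theorem, to $x=y\ll0$, where the same proposition shows that it is $\mathbb C$.

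Several ideas here are due to others. Comparing two induced representations along a common mirabolic submodule, and discarding the quotients by cuspidal supports, is the transfer argument of \cite[Section 4]{CS21} and \cite{Ch20}. Proposition \ref{prop replace} is a form of that argument, and the symmetry of our pairing takes over the role of dual restriction. The use of $\theta$ to reach the other end of a segment comes from \cite{CS21,Ch21}. Bilinear forms on the mirabolic subgroup were analysed by derivatives in \cite[Section 3]{BZ77} and \cite{JPSS83}, and Ext versions of such computations are in \cite{Pr18}. Our contribution is the family $E(x,y)$, together with the observation that one proposition controls both of its variables and also computes its final value.

The results that we quote are stated in Section \ref{s prelim} and all date from 1984 or earlier. Uniqueness of Whittaker models enters through the formula for the derivatives of a Steinberg representation. We do not consider the Archimedean results of \cite{Ch21}.

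\section{Preliminaries}\label{s prelim}

\subsection{Notations}

For a locally profinite group $H$, let $\Alg(H)$ be the category of smooth complex representations, and let $A\mapsto A^\vee$ be the smooth dual, which is an exact functor. We write $\ind$ for \emph{unnormalized} compact induction, $\times$ for normalized parabolic induction, and $\nu$ for $|\det|_F$. For $\pi\in\Alg(G_m)$, set $n(\pi)=m$. The group $G_0$ is trivial, and an empty product is the representation $\mathbb C$ of $G_0$. We embed $G_{m-1}$ in $G_m$ by $g\mapsto\mathrm{diag}(g,1)$.

For an irreducible cuspidal $\rho$, let $e(\rho)$ be the real number for which $\nu^{-e(\rho)}\rho$ is unitarizable. The \emph{exponents} of a representation of finite length are the numbers $e(\rho)$, where $\rho$ occurs in the cuspidal support of an irreducible subquotient. Taking the dual changes their signs. The action of the Bernstein center \cite{BD84} gives the following fact.

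\begin{itemize}
\item[(C)] Let $\sigma,\sigma'\in\Alg(G_m)$ have finite length. If no irreducible subquotient of $\sigma$ has the same cuspidal support as one of $\sigma'$, then $\Ext^*_{G_m}(\sigma,\sigma')=0$.
\end{itemize}

For a segment $\Delta=[\nu^a\rho,\nu^b\rho]$, let $\St(\Delta)$ be the irreducible quotient of $\nu^a\rho\times\nu^{a+1}\rho\times\dots\times\nu^b\rho$, and let $\Delta^\vee=[\nu^{-b}\rho^\vee,\nu^{-a}\rho^\vee]$. The \emph{height} of $\Delta$ is $h(\Delta)=e(\nu^b\rho)$, which is the largest exponent of $\St(\Delta)$. A \emph{Steinberg product} is a representation
\begin{equation}\label{eqn product}
\St(\Delta_1)\times\dots\times\St(\Delta_r),
\end{equation}
given together with its list of segments, in any order. A character of $G_1$ is an example.

Two segments are \emph{linked} if their union is a segment different from both. We say that $\Delta$ \emph{precedes} $\Delta'$ if they are linked and $h(\Delta)<h(\Delta')$. The product \eqref{eqn product} is \emph{standard} if there are no $i<j$ such that $\Delta_i$ precedes $\Delta_j$. Both the ordering used in \cite{Ch21} and the ordering of the Langlands classification satisfy this condition.

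The involution $\theta(g)=g^{-t}$ is compatible with the embedding $G_{m-1}\subset G_m$. It induces an exact self-equivalence of $\Alg(G_m)$ which commutes with duals. It carries a standard parabolic subgroup to its opposite, so it reverses products. Also $\theta(\St(\Delta))\cong\St(\Delta)^\vee\cong\St(\Delta^\vee)$ by \cite[7.3]{BZ76} and \cite[9.4]{Ze80}. Hence
\begin{equation}\label{eqn theta}
\theta\bigl(\St(\Delta_1)\times\dots\times\St(\Delta_r)\bigr)\cong\St(\Delta_r^\vee)\times\dots\times\St(\Delta_1^\vee).
\end{equation}

\begin{lemma}\label{lem order}
If $\pi$ is standard, then so is $\theta(\pi)$, and $\pi$ is isomorphic to a product \eqref{eqn product} with $h(\Delta_1)\geq\dots\geq h(\Delta_r)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn theta}, since $\Delta$ precedes $\Delta'$ if and only if $\Delta'^\vee$ precedes $\Delta^\vee$. If $h(\Delta_i)<h(\Delta_{i+1})$ in a standard product, then these two segments are not linked. So the two factors commute \cite[1.9, 9.7]{Ze80}, and exchanging them leaves the product standard. Finitely many such exchanges sort the heights.
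\end{proof}

\subsection{Derivatives}

Let $M_m=G_{m-1}\ltimes V_m$ be the mirabolic subgroup of $G_m$, where $V_m\cong F^{m-1}$ is the group of last columns. For $m\geq2$, let $\psi$ be the character of $V_m$ given by applying a fixed non-trivial character of $F$ to the last coordinate. For $\sigma\in\Alg(G_{m-1})$, $A\in\Alg(M_{m-1})$ and $B\in\Alg(M_m)$, the Bernstein--Zelevinsky functors are
\begin{align*}
\Psi^+\sigma&=\nu^{1/2}\sigma\boxtimes 1, & \Psi^-B&=\nu^{-1/2}B_{V_m},\\
\Phi^+A&=\ind_{M_{m-1}V_m}^{M_m}(\nu^{1/2}A\boxtimes\psi), & \Phi^-B&=\nu^{-1/2}B_{V_m,\psi}.
\end{align*}
For $1\leq i\leq m$, the $i$-th derivative of $B$ is $B^{(i)}=\Psi^-(\Phi^-)^{i-1}B\in\Alg(G_{m-i})$. For $\pi\in\Alg(G_m)$, we put $\pi^{(0)}=\pi$ and $\pi^{(i)}=(\pi|_{M_m})^{(i)}$. Derivatives of all other orders are zero. Let $\Pi_m=(\Phi^+)^{m-1}\Psi^+\mathbb C$ be the Gelfand--Graev representation of $M_m$.

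For $\tau\in\Alg(M_k)$ and $\beta\in\Alg(G_l)$, let $\tau\mtimes\beta\in\Alg(M_{k+l})$ be the compact induction $\ind$ of the representation
\[
\begin{pmatrix} a&u&v\\ &d&0\\ &&1\end{pmatrix}\longmapsto
\nu(a)^{l/2}\,\nu(d)^{-k/2}\;\tau\begin{pmatrix}a&v\\&1\end{pmatrix}\otimes\beta(d)
\qquad(a\in G_{k-1},\ d\in G_l)
\]
of the group of all such matrices \cite[4.12]{BZ77}. This is exact in $\tau$. If $l=0$, it is $\tau$ itself. If $k=1$, then
\begin{equation}\label{eqn k one}
\Pi_1\mtimes\beta=\ind_{G_l}^{M_{l+1}}\nu^{-1/2}\beta .
\end{equation}

We need the following four facts.

\begin{itemize}
\item[(B1)] \cite[3.2, 3.5]{BZ77} The functors $\Phi^\pm$ and $\Psi^\pm$ are exact. Every $B\in\Alg(M_m)$ has a filtration with layers $(\Phi^+)^{i-1}\Psi^+B^{(i)}$ for $1\leq i\leq m$, and the layer $i=m$ is a submodule. The only non-zero derivative of $\Pi_m$ is $\Pi_m^{(m)}=\mathbb C$.
\item[(B2)] \cite[4.13(a)]{BZ77} For $\alpha\in\Alg(G_k)$ with $k\geq1$, the representation $(\alpha|_{M_k})\mtimes\beta$ embeds in $(\alpha\times\beta)|_{M_{k+l}}$, as the functions supported on the open $M_{k+l}$-orbit.
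\item[(B3)] \cite[4.13, 4.14]{BZ77} The derivative $(\alpha\times\beta)^{(i)}$ has a filtration with layers $\alpha^{(j)}\times\beta^{(i-j)}$ for $0\leq j\leq i$. The derivative $(\tau\mtimes\beta)^{(i)}$ has a filtration with layers $\tau^{(j)}\times\beta^{(i-j)}$ for $1\leq j\leq i$.
\item[(B4)] \cite[9.6]{Ze80} The non-zero derivatives of $\St([\nu^a\rho,\nu^b\rho])$ are $\St([\nu^{a+j}\rho,\nu^b\rho])$, in order $j\,n(\rho)$, for $0\leq j\leq b-a+1$. The last of them is $\mathbb C$.
\end{itemize}

\begin{lemma}\label{lem derivative}
Let $\alpha$ be a Steinberg product with $n(\alpha)=k$.
\begin{enumerate}
\item Each $\alpha^{(j)}$ has finite length, its exponents are exponents of $\alpha$, and $\alpha^{(k)}\cong\mathbb C$.
\item If $0\leq j<k$, then every irreducible subquotient of $\alpha^{(j)}$ has the height of some segment of $\alpha$ among its exponents.
\end{enumerate}
\end{lemma}

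\begin{proof}
By (B3) and (B4), the layers of $\alpha^{(j)}$ are obtained from $\alpha$ by shortening segments at their lower ends. For $j=k$ there is one layer, in which all the segments have disappeared. For $j<k$, some segment survives in each layer, and it keeps its upper end.
\end{proof}

\subsection{An Ext pairing on the mirabolic subgroup}

We begin with two formal remarks (cf.\ \cite[Section 2]{Pr18}). For $A,B\in\Alg(H)$, both $\Hom_H(A,B^\vee)$ and $\Hom_H(B,A^\vee)$ are the space of invariant bilinear forms on $A\times B$. Hence the dual of a projective resolution of $B$ is an injective resolution of $B^\vee$, and so
\begin{equation}\label{eqn symmetry}
\Ext^*_H(A,B^\vee)\cong\Ext^*_H(B,A^\vee).
\end{equation}
Next, let $\mathcal F:\Alg(L)\to\Alg(H)$ and $\mathcal G:\Alg(H)\to\Alg(L)$ be exact functors. Then a natural isomorphism $\Hom_H(\mathcal FA,B^\vee)\cong\Hom_L(A,(\mathcal GB)^\vee)$ implies
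\begin{equation}\label{eqn derived}
\Ext^*_H(\mathcal FA,B^\vee)\cong\Ext^*_L(A,(\mathcal GB)^\vee).
\end{equation}
Indeed, let $P_\bullet\to A$ be a projective resolution. The functor
$B\mapsto\Hom_H(B,(\mathcal FP_i)^\vee)\cong\Hom_L(P_i,(\mathcal GB)^\vee)$
is exact, so $(\mathcal FP_\bullet)^\vee$ is an injective resolution of $(\mathcal FA)^\vee$. Applying $\Hom_H(B,-)$ to it and using \eqref{eqn symmetry} gives \eqref{eqn derived}.

For $A,B\in\Alg(M_m)$, define the graded vector space
\[
\langle A,B\rangle=\Ext^*_{M_m}(A,\nu^{1/2}B^\vee).
\]
Its degree zero part is $\Hom_{M_m}(A\otimes B,\nu^{1/2})$. A representation of $G_m$ placed in this pairing is first restricted to $M_m$. All isomorphisms below preserve degrees.

\begin{lemma}\label{lem pairing}
Let $A,B\in\Alg(M_m)$.
\begin{enumerate}
\item $\langle A,B\rangle\cong\langle B,A\rangle$.
\item $\langle(\Phi^+)^{i-1}\Psi^+\sigma,B\rangle\cong\Ext^*_{G_{m-i}}(\nu^{1/2}\sigma,(B^{(i)})^\vee)$ for $1\leq i\leq m$ and $\sigma\in\Alg(G_{m-i})$.
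\item $\langle\Pi_1\mtimes\sigma,B\rangle\cong\Ext^*_{G_{m-1}}(B,\sigma^\vee)$ for $\sigma\in\Alg(G_{m-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eqn symmetry}, twisted by a character. For (2) and (3), by \eqref{eqn derived} and \eqref{eqn symmetry}, it suffices to give natural isomorphisms
\begin{align*}
\Hom_{M_m}(\Psi^+\sigma\otimes B,\nu^{1/2})&\cong\Hom_{G_{m-1}}(\nu^{1/2}\sigma\otimes\Psi^-B,\mathbb C),\\
\Hom_{M_m}(\Phi^+A'\otimes B,\nu^{1/2})&\cong\Hom_{M_{m-1}}(A'\otimes\Phi^-B,\nu^{1/2}),\\
\Hom_{M_m}((\Pi_1\mtimes\sigma)\otimes B,\nu^{1/2})&\cong\Hom_{G_{m-1}}(\sigma\otimes B,\mathbb C)
\end{align*}
for $\sigma\in\Alg(G_{m-1})$ and $A'\in\Alg(M_{m-1})$. The first is immediate from the definitions. For the other two, write $\delta_L=|\det\mathrm{Ad}_L|$ for the modulus character of $L$. Since $\delta_{M_m}=\nu$, Frobenius reciprocity \cite[2.29]{BZ76} reads
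\[
\Hom_{M_m}\bigl((\ind_L^{M_m}X)\otimes B,\nu^{1/2}\bigr)\cong\Hom_L(X\otimes B,\nu^{-1/2}\delta_L).
\]
Taking $L=G_{m-1}$, for which $\delta_L=1$, and using \eqref{eqn k one}, we get the third isomorphism. Taking $L=M_{m-1}V_m$, for which $\delta_L=\nu^2$, turns the left side of the second into $\Hom_{M_{m-1}}(\nu^{1/2}A'\otimes B_{V_m,\psi^{-1}},\nu^{3/2})$. Finally, the action of $\mathrm{diag}(-I_{m-1},1)$, which commutes with $M_{m-1}$, identifies $B_{V_m,\psi^{-1}}$ with $B_{V_m,\psi}=\nu^{1/2}\Phi^-B$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

\subsection{Replacing a leading factor}

\begin{proposition}\label{prop replace}
Let $\alpha,\beta,\gamma$ be Steinberg products with $k=n(\alpha)\geq1$ and $n(\alpha)+n(\beta)=n(\gamma)$, and let $y\in\mathbb R$. Suppose that every exponent of $\gamma$ is at least $-y$, and that every segment of $\alpha$ has height greater than $y-\frac12$. Then
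\[
\langle\alpha\times\beta,\gamma\rangle\cong\langle\Pi_k\mtimes\beta,\gamma\rangle .
\]
\end{proposition}

The point is that $\alpha$ does not appear on the right.

\begin{proof}
Let $m=n(\gamma)$. Since $\alpha^{(k)}\cong\mathbb C$, (B1) embeds $\Pi_k$ in $\alpha|_{M_k}$. By (B2) we get an exact sequence
\[
0\to\Pi_k\mtimes\beta\to(\alpha\times\beta)|_{M_m}\to C\to0,
\]
and it suffices to show that $\langle C,\gamma\rangle=0$. By (B1) and Lemma \ref{lem pairing}(2), this will follow from
\begin{equation}\label{eqn vanishing}
\Ext^*_{G_{m-i}}\bigl(\nu^{1/2}C^{(i)},(\gamma^{(i)})^\vee\bigr)=0\qquad(1\leq i\leq m).
\end{equation}
By (B3) we have $(\Pi_k\mtimes\beta)^{(i)}\cong\beta^{(i-k)}$, which accounts for the layer $j=k$ of $(\alpha\times\beta)^{(i)}$. So $C^{(i)}$ has finite length, and in the Grothendieck group
\[
[C^{(i)}]=\sum_{j=0}^{k-1}\,[\alpha^{(j)}\times\beta^{(i-j)}].
\]
By Lemma \ref{lem derivative}(2), every irreducible subquotient of $\nu^{1/2}C^{(i)}$ therefore has an exponent greater than $y$. By Lemma \ref{lem derivative}(1), all exponents of $(\gamma^{(i)})^\vee$ are at most $y$. Now (C) gives \eqref{eqn vanishing}.
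\end{proof}

The case $k=1$ expresses the branching problem through the pairing. Here $\nu^t$ is a character of $G_1$.

\begin{corollary}\label{cor branching}
Let $\tau$ and $\sigma$ be Steinberg products on $G_{n+1}$ and $G_n$. For all sufficiently large $t\in\mathbb R$,
\[
\Ext^*_{G_n}(\tau,\sigma^\vee)\cong\langle\nu^t\times\sigma,\tau\rangle\cong\langle\tau,\nu^t\times\sigma\rangle .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop replace} with $(\alpha,\beta,\gamma)=(\nu^t,\sigma,\tau)$, and then parts (3) and (1) of Lemma \ref{lem pairing}.
\end{proof}

\subsection{Cutting off a standard representation}

Let $\pi$ be a Steinberg product whose heights are in non-increasing order. For $x\in\mathbb R$, let $\pi_{\leq x}$ be the product of those factors of $\pi$ whose segments have height at most $x$. Define
\[
\pi[x]=\underbrace{\nu^x\times\dots\times\nu^x}_{n(\pi)-n(\pi_{\leq x})}\times\,\pi_{\leq x},
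\]
where each $\nu^x$ is a character of $G_1$. This is a Steinberg product on the same group as $\pi$, and it equals $\pi$ for large $x$. It has two further properties.

\begin{itemize}
\item[(T1)] All exponents of $\pi[x]$ are at most $x$. So, by \eqref{eqn theta}, $\theta(\pi[x])$ is a Steinberg product whose exponents are all at least $-x$.
\item[(T2)] If $x>c$, then $\pi[x]=\alpha\times\pi_{\leq c}$, where $\alpha$ is a possibly empty Steinberg product whose segments all have height greater than $c$. The number $n(\alpha)=n(\pi)-n(\pi_{\leq c})$ does not depend on $x$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm main}}

Put $\pi=\pi_1$ and $\pi'=\theta(\pi_2)$. By Lemma \ref{lem order}, we may write both with their heights in non-increasing order. For $x,y\in\mathbb R$, let
\[
E(x,y)=\Ext^*_{G_n}\bigl(\pi[x],\theta(\pi'[y])^\vee\bigr)\cong\Ext^*_{G_n}\bigl(\theta(\pi[x]),\pi'[y]^\vee\bigr),
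\]
where the isomorphism is obtained by applying $\theta$. Corollary \ref{cor branching}, applied to each of these two expressions, gives for all sufficiently large $t$
\begin{align}
E(x,y)&\cong\bigl\langle\,\pi[x],\ \nu^t\times\theta(\pi'[y])\,\bigr\rangle,\label{eqn first}\\
E(x,y)&\cong\bigl\langle\,\nu^t\times\pi'[y],\ \theta(\pi[x])\,\bigr\rangle.\label{eqn second}
\end{align}
When we compare two points $(x,y)$, we take one $t$ that is large enough for both.

\medskip
\noindent{\bf Step 1:} \emph{For fixed $y$, the space $E(x,y)$ is the same for all $x>y-\frac12$.}

Put $c=y-\frac12$ and $k=n+1-n(\pi_{\leq c})$. If $k=0$, then $\pi[x]=\pi$ for all $x>c$, and there is nothing to prove. Suppose $k\geq1$, and take $t\geq-y$. By (T1), the exponents of $\gamma=\nu^t\times\theta(\pi'[y])$ are at least $-y$. By (T2), Proposition \ref{prop replace} applies to \eqref{eqn first} and gives
\begin{equation}\label{eqn step one}
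E(x,y)\cong\langle\Pi_k\mtimes\pi_{\leq c},\gamma\rangle .
\end{equation}
The right side does not involve $x$.

\medskip
\noindent{\bf Step 2:} \emph{For fixed $x$, the space $E(x,y)$ is the same for all $y>x-\frac12$.}

Put $c=x-\frac12$ and $k=n+1-n(\pi'_{\leq c})\geq1$, and take $t>c$. By (T2), we have $\nu^t\times\pi'[y]=\alpha\times\pi'_{\leq c}$, where $n(\alpha)=k$ and all segments of $\alpha$ have height greater than $c$. By (T1), the exponents of $\theta(\pi[x])$ are at least $-x$. So Proposition \ref{prop replace} applies to \eqref{eqn second} and gives
\[
E(x,y)\cong\langle\Pi_k\mtimes\pi'_{\leq c},\theta(\pi[x])\rangle .
\]
The right side does not involve $y$.

\medskip
\noindent{\bf Step 3:} \emph{Conclusion.}

For every $x$, Steps 1 and 2 give
\[
E(x,x)\cong E(x-\tfrac14,x)\cong E(x-\tfrac14,x-\tfrac14).
\]
Start with $x$ so large that $E(x,x)=\Ext^*_{G_n}(\pi_1,\pi_2^\vee)$. After finitely many repetitions, $x$ is less than the height of every segment of $\pi$. Then $\pi_{\leq x-1/2}$ is the empty product, so \eqref{eqn step one} and Lemma \ref{lem pairing}(2) give
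\[
E(x,x)\cong\langle\Pi_{n+1},\gamma\rangle\cong\Ext^*_{G_0}\bigl(\mathbb C,(\gamma^{(n+1)})^\vee\bigr).
\]
By Lemma \ref{lem derivative}(1), this is $\mathbb C$ in degree zero and vanishes in positive degrees. \qed

\subsection{Proof of Corollary \ref{cor mult one}}

This deduction is the one in \cite{Ch21}. By the Langlands classification, $\pi_1$ and $\pi_2^\vee$ are quotients of standard representations $\lambda_1$ and $\lambda_2$. Then $\pi_2$ embeds in $\lambda_2^\vee$, so $\Hom_{G_n}(\pi_1,\pi_2)$ embeds in $\Hom_{G_n}(\lambda_1,\lambda_2^\vee)\cong\mathbb C$. \qed

\subsection{An example}

\begin{example}
Let $\pi_1=\nu^{1/2}\times\nu^{-1/2}$, and let $\pi_2$ be the trivial character of $G_1$. The trivial character is a layer of the filtration (B1) of $\pi_1$, and also of $\theta(\pi_1)$, so (C) alone does not compute the Ext groups. Steps 1 and 2 allow the path
\[
(x,y)=(\tfrac12,0),\quad(-\tfrac14,0),\quad(-\tfrac14,-\tfrac12).
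\]
It ends at $\Ext^*_{G_1}(\nu^{-1/4}\times\nu^{-1/2},\nu^{-1/2})$. The one-dimensional layers of the first argument are now $\nu^{1/4}$ and $1$. Both differ from $\nu^{-1/2}$, so only $\Pi_2$ contributes.
\end{example}

\begin{remark}
The hypothesis that $\pi_1$ and $\pi_2$ are standard is used only in Lemma \ref{lem order}, to put the highest segments in front, where Proposition \ref{prop replace} can remove them. It cannot be dropped: as noted in \cite{Ch21}, the representation $\nu^{-1/2}\times\nu^{1/2}$ carries a two-dimensional space of $G_1$-invariant functionals.
\end{remark}

\begin{thebibliography}{AGRS10}

\bibitem[AGRS10]{AGRS10} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. (2) 172 (2010), 1407--1434.

\bibitem[BD84]{BD84} J. Bernstein (written by P. Deligne), \emph{Le ``centre'' de Bernstein}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

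\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31 (1976), no. 3, 1--68.

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 441--472.

\bibitem[Ch20]{Ch20} K. Y. Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, arXiv:2006.02623.

\bibitem[Ch21]{Ch21} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, arXiv:2104.11528.

\bibitem[CS19]{CS19} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. IMRN 2019, no. 3, 731--760.

\bibitem[CS21]{CS21} K. Y. Chan and G. Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. 170 (2021), 2237--2261; arXiv:1803.09131.

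\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[MW12]{MW12} C. M\oe glin and J.-L. Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012), 167--216.

\bibitem[Pr18]{Pr18} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol. II; arXiv:1306.2729.

\bibitem[WZ25]{WZ25} K. Wu and H. Zhang, \emph{Archimedean Bernstein--Zelevinsky theory and homological branching laws}, arXiv:2509.08719.

\bibitem[Ze80]{Ze80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 165--210.

\end{thebibliography}

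\end{document}
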